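\documentclass[pre,reprint,amsmath,amssymb]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Localized structures in the long-range Ginzburg-Landau equation: front pinning for general kernels and its limits}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the pinning of fronts in the 1-D real Ginzburg-Landau equation with a linear nonlocal coupling of long range. We prove that every kernel that decays faster than exponentially and is repulsive on the whole creates stable localized structures, throughout an explicit interval of coupling strengths. The kernel may change sign, and nothing is assumed about the spatial eigenvalues. The decay condition cannot be dropped: for the kernels $e^{-|x|^p}$, stable structures of size comparable to the range exist exactly when $p>1$. Oscillatory tails turn out to be neither necessary nor sufficient. A Mexican-hat kernel pins any number of fronts while the leading eigenvalue is real, and for a Gaussian kernel all stable fronts and front pairs disappear at a finite distance from the modulational instability.
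\end{abstract}

\maketitle

\section{Introduction}

Gelens \emph{et al.} \cite{PRL,PartI,PartII} found that a nonlocal coupling can lock two fronts of the real Ginzburg-Landau equation (GLE) into a localized structure (LS). Their explanation uses the spatial eigenvalues of the homogeneous steady state (HSS), in line with the classical picture of locking through oscillatory tails \cite{Coullet}. For three kernels, Ref.~\cite{PartII} locates the region where the leading eigenvalues are complex and identifies it as a region of LSs. That region is bounded by a Belyakov-Devaney (BD) transition or a crossover on one side, and by a modulational instability (MI) on the other. For the Mexican-hat kernel, LSs were also found numerically on the real side of the crossover, and were attributed to a nearby complex quartet.

This analysis is linear and does not establish that a LS exists. The closest rigorous result that we know is due to Chen and S\'er\'e \cite{ChenSere}. They construct stable multi-front states of the symmetric FitzHugh-Nagumo system, whose stationary problem is the GLE with an exponential kernel. They require complex eigenvalues and a nonnegative energy. For sign-changing kernels, Ei and Ishii \cite{EiIshii} derive equations of motion for distant patterns, given a stable elementary pattern. Fronts and layered states of related models without the diffusion term are constructed in \cite{BCC,ChmajRen}. Weak-coupling force laws written in terms of the kernel itself appear in \cite{Escaff,Ishii}.

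Here we treat general kernels at long range and at finite coupling strength. The eigenvalue criterion is replaced by a condition on the nonlinear force between two fronts. The main step is to show that, for a kernel decaying faster than exponentially, a front always binds to its mirror image at some large distance. One distance at which the fronts repel is then enough to produce a stable LS (Theorem~\ref{T1}). Theorems~\ref{T2} and \ref{T3} show where pinning fails. Table~\ref{tab} lists the consequences for the kernels of \cite{PartII}.

\begin{table*}
\begin{tabular}{llll}
 & \textbf{Gaussian} & \textbf{mod-exponential} & \textbf{Mexican hat} ($b=1/2$)\\ \hline
$K(x)$ & $e^{-x^2/2}/\sqrt{2\pi}$ & $e^{-|x|/2}/4$ & $\sqrt{2/\pi}\,(1-bx^2)e^{-x^2/2}$\\
Stable LSs & $0<-s\le 5\mu/11$ & & $0<-s\le\mu/4$, and small $s>0$\\
No stable LSs & $-s\ge(2-\delta)\mu$ & $0<-s\le5\mu/11$, size $O(\sigma)$ &
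\end{tabular}
\caption{Results for large range $\sigma$. The constant $\delta>0$ does not depend on $\sigma$. The Gaussian MI line tends to $-s=2\mu$.}
\label{tab}
\end{table*}

Section~\ref{S2} sets up the equation. Section~\ref{S3} studies the force between fronts at infinite range, and Section~\ref{S4} passes to finite range. Sections~\ref{S5}, \ref{S6} and \ref{S7} deal with the Gaussian, mod-exponential and Mexican-hat kernels, and Section~\ref{S8} concludes. The classical theorems used are stated in the Appendix.

\section{The nonlocal Ginzburg-Landau equation}\label{S2}

Let $K$ be even and integrable, $M_0=\int K$, and $K_\sigma(x)=K(x/\sigma)/\sigma$. For $\mu>0$ we consider
\begin{equation}
\partial_tA=(\mu-sM_0)A-A^3+\partial_{xx}A+sK_\sigma*A .
\label{gle}
\end{equation}
Measuring $A$, $x$ and $t$ in units of $\sqrt\mu$, $\sigma$ and $1/\mu$ gives
\begin{equation}
\partial_tA=\epsilon^2A''-U'(A)-J*A ,
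\label{scaled}
\end{equation}
where $\epsilon=1/(\sigma\sqrt\mu)$, $g=-s/\mu$, and
\[
J=gK,\quad m=\int J,\quad a^2=1+m,\quad U=\frac{A^4}4-\frac{a^2A^2}2 .
\]
The HSSs of interest are $A=\pm1$. Long range means $\epsilon\to0$ with $K$, $s$ and $\mu$ fixed. We call $K$ \emph{light-tailed} if $|K(x)|\le C_\lambda e^{-\lambda|x|}$ for every $\lambda>0$. Except in Lemma~\ref{L4} and Theorem~\ref{T2} we assume $\|J\|_1\le\frac5{16}a^2$, that is,
\begin{equation}
16\,|s|\,\|K\|_1\le5(\mu-sM_0).
\label{cond}
\end{equation}

For light-tailed $K$, Eq.~(\ref{scaled}) is the gradient flow of
\begin{align*}
E_\epsilon(A)={}&\int\Big[\frac{\epsilon^2}2A'^2+\frac14(A^2-1)^2\Big]dx\\
&-\frac14\iint J(x-y)[A(x)-A(y)]^2dx\,dy .
\end{align*}
With $v=J*A$ one has the exact expansion
\begin{align}
E_0(A+u)-E_0(A)={}&\int[U(A+u)-U(A)+vu]\nonumber\\
&+\tfrac12\langle u,J*u\rangle .
\label{expand}
\end{align}

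A LS is a stationary solution that changes sign and tends to the same HSS at both ends. An \emph{$N$-front state} is a stationary solution that tends to a HSS at each end and has exactly $N$ zeros, all of them sign changes. For even $N$ it is a LS.

A solution is \emph{stable} if it is a local minimizer of $E_\epsilon$ and is Lyapunov stable, both for $H^1$ perturbations. It is \emph{linearly stable} if $-\epsilon^2\partial_{xx}+U''(A)+J*$ is a nonnegative operator. Our existence results give the first property. Our nonexistence results exclude even the second.

\section{Long-range limit}\label{S3}

\subsection{Profiles and forces}

At $\epsilon=0$ a stationary profile solves $U'(A)+v=0$ and may jump between branches of this cubic. Set
\[
\theta=\tfrac23a,\qquad\alpha=\tfrac76a,\qquad\bar v=\tfrac{35}{96}a^3 .
\]
Condition (\ref{cond}) gives $16/21\le a^2\le16/11$, so $\theta<1<\alpha<3/2$. It also gives $|v|\le\bar v$ whenever $|A|\le\alpha$.

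We have $U'(\theta)=-\frac{10}{27}a^3<-\bar v$ and $U'(\alpha)=\frac{91}{216}a^3>\bar v$. Hence for $|v|\le\bar v$ the cubic has a root $H_+(v)\in(\theta,\alpha)$, a root $H_-(v)=-H_+(-v)$, and a middle root at which $U''<0$. Since $U''\ge a^2/3$ for $|A|\ge\theta$,
\[
-3/a^2\le H_\pm'<0,\qquad H_+(m)=1,\qquad H_\pm(0)=\pm a .
\]

A \emph{pattern} is a function $\chi$ with values $\pm1$ and finitely many jumps $p_1<\dots<p_N$. Its \emph{gaps} are the lengths $p_{i+1}-p_i$. The map $A\mapsto H_\chi(J*A)$ is a contraction of $\{|A|\le\alpha\}$ with constant $15/16$. We denote its fixed point by $A_\chi$ and write $v_\chi=J*A_\chi$. The values of $\chi A_\chi$ lie in a fixed compact subset of $(\theta,\alpha)$.

For the rest of this section $K$ is light-tailed. We put $e(\chi)=E_0(A_\chi)$ and
\[
\Delta(v)=\int_0^v[H_+(v')-H_-(v')]\,dv',
\]
which has the sign of $v$.

\begin{lemma}\label{L1}
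There is $\eta>0$ such that the following hold, with constants depending on $N$.

(i) Between the jumps, $|A_\chi-\chi|+|A_\chi'|\le C\sum_ie^{-\eta|x-p_i|}$.

(ii) If $A$ is bounded, $A-\chi\in L^2$ and $\chi A\ge\theta$, then $E_0(A)\ge e(\chi)+\frac{a^2}{96}\|A-A_\chi\|_2^2$.

(iii) $|e(\chi)-e(\chi')|\le C\,|\{\chi\ne\chi'\}|$. If one gap tends to infinity, $e(\chi)$ differs by $o(1)$ from the sum of the energies of the two patterns that it separates.

(iv) Moving $p_i$ so as to enlarge the negative phase changes $e$ at the rate $-\Delta(v_\chi(p_i))$.
\end{lemma}

\begin{proof}
Let $u=A_{\chi'}-A_\chi$ and $\kappa=3|J|/a^2$. Then $|u|\le\kappa*|u|+2\alpha1_{\{\chi\ne\chi'\}}$, and iteration gives
\begin{equation}
|u|\le2\alpha\big(1_{\{\chi\ne\chi'\}}+P*1_{\{\chi\ne\chi'\}}\big),\quad P=\sum_{j\ge1}\kappa^{*j}.
\label{compare}
\end{equation}
If $\eta$ is so small that $\int\kappa e^{\eta|x|}<1$, then $P\le Ce^{-\eta|x|}$. Taking $\chi'$ constant, or a translate of $\chi$, proves (i).

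For (ii) use (\ref{expand}) at $A_\chi$. The integrand is at least $\frac{a^2}6u^2$, and the last term is at least $-\frac{5a^2}{32}\|u\|_2^2$.

The first part of (iii) follows from (\ref{expand}) and (\ref{compare}). For the second part, (\ref{compare}) shows that on each side of the midpoint of the long gap, $A_\chi$ is exponentially close to the profile of the corresponding subpattern. By (i) the energy is exponentially localized at the jumps.

For (iv), shift $p_i$ by $h$. Then $\|u\|_1$ and $\|J*u\|_\infty$ are $O(h)$, and $u=O(h)$ off the swept interval. Up to $O(h^2)$, only the swept interval contributes to (\ref{expand}). There the integrand is the difference between the values of $U(A)+vA$ at $H_-(v)$ and at $H_+(v)$, up to $O(h)$. This difference is $-\Delta(v)$.
\end{proof}

For the pattern equal to $-1$ on $(0,d)$ and to $1$ elsewhere we write $e(d)$ and $v_d$. The \emph{force} between its two fronts is
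\begin{equation}
f(d)=-e'(d)=\Delta(v_d(d)),
\end{equation}
and it is positive when they repel. As $d\to0$, (\ref{compare}) gives $v_d\to m$. For small $g$ one has $A_\chi=\chi+O(g)$. Therefore
\begin{equation}
f(0^+)=\Delta(m),\qquad f(d)=4g\int_d^\infty K+O(g^2),
\label{force}
\end{equation}
the second formula uniformly in $d$. Its leading term is the familiar weak-coupling law, cf.~\cite{Escaff,Ishii}.

\subsection{Binding of a pattern to its mirror image}

The next lemma takes the place of the eigenvalue criterion.

\begin{lemma}\label{L2}
Assume $J\ne0$. Let $\chi$ have its last jump at $0$, with $\chi=1$ for $x>0$. Let $\chi^{(d)}$ equal $\chi(x)$ for $x<d/2$ and $\chi(d-x)$ for $x>d/2$. Then $e(\chi^{(d)})<2e(\chi)$ for an unbounded set of $d>0$.
\end{lemma}

\begin{proof}
Put $w=A_\chi-1$, $q=w^2$ and $c=3-a^2>0$. The profile equation is
\begin{equation}
cw+J*w=-n,\qquad n=w^2(3+w).
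\label{weq}
\end{equation}
Because $|A_\chi|<3/2$, we have $q/2\le n\le4q$. The positivity of $n$ drives the proof.

\emph{Step 1: a trial profile.} Let $w_1=w(x)$ and $w_2=w(d-x)$, and define $n_i$, $q_i$ in the same way. Let $u=w_1+w_2$. Expanding the quartic energy gives
\begin{align*}
E_0(1+u)-2e(\chi)=\int\big[&w_1(cw_2+J*w_2)+w_1n_2\\
&+n_1w_2+\tfrac32q_1q_2\big].
\end{align*}
The first line of the integrand vanishes by (\ref{weq}). What remains is $(n*w+\frac32q*q)(d)$.

Now add the correction $\zeta=-2w_1w_2\,1_{\{R<x<d-R\}}$. By (\ref{weq}),
\[
U'(1+u)+J*(1+u)=3w_1w_2(2+u).
\]
On the support of $\zeta$, both $w_i$ are $O(e^{-\eta R})$. By (\ref{expand}), adding $\zeta$ changes the energy by at most
\[
\big[-12+2(c+\|J\|_1)+O(e^{-\eta R})\big]\,(q_R*q_R)(d),
\]
where $q_R=q\,1_{\{x>R\}}$. Since $c+\|J\|_1<3$, we can fix $R$ so that the bracket is at most $-5$.

For large $d$ the trial profile satisfies $\chi^{(d)}(1+u+\zeta)\ge\theta$. Lemma~\ref{L1}(ii) then gives $e(\chi^{(d)})-2e(\chi)\le I(d)$, where
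\[
I=n*w+\tfrac32q*q-5q_R*q_R .
\]
We suppose that $I(d)\ge0$ for all $d\ge d_0>0$ and seek a contradiction.

\emph{Step 2: Laplace transforms.} Write $\tilde\phi(\lambda)=\int\phi(x)e^{\lambda x}dx$. The function $D=c+\tilde J$ is entire, and $D(0)=2$. For small $\operatorname{Re}\lambda>0$, Eq.~(\ref{weq}) gives $\tilde w=-\tilde n/D$, and so
\begin{equation}
\tilde I=-\frac{\tilde n^2}{D}+\frac32\tilde q^{\,2}-5\tilde q_R^{\,2}.
\label{Itilde}
\end{equation}
Let $\lambda_1\in(0,\infty]$ be the first positive zero of $D$. Let $\lambda_2\in(0,\infty]$ be the common abscissa of convergence of $\tilde q$, $\tilde q_R$ and $\tilde n$.

The right side of (\ref{Itilde}) is analytic near the real interval $0<\lambda<\min(\lambda_1,\lambda_2)$. Also, $|I(d)|\le C(1+|d|)$ for $d<d_0$. By Landau's theorem (A1), the integral $\tilde I$ converges and obeys (\ref{Itilde}) on that whole interval. For $\lambda$ in the interval and bounded away from $0$,
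\begin{equation}
\tilde I(\lambda)\ge-Ce^{\lambda d_0}.
\label{lower}
\end{equation}

If $\lambda_1<\lambda_2$, then $\tilde n(\lambda_1)>0$ makes (\ref{Itilde}) tend to $-\infty$ as $\lambda\uparrow\lambda_1$. This contradicts (\ref{lower}). Hence $\lambda_2\le\lambda_1$, and the first term of (\ref{Itilde}) is negative for $\lambda<\lambda_2$. Since $\tilde q\le\tilde q_R+Ce^{\lambda R}$, we get $\tilde I\le-2\tilde q_R^{\,2}+Ce^{2\lambda R}$. Together with (\ref{lower}), this gives
\begin{equation}
\tilde q(\lambda)\le Ce^{\lambda x_1}\quad\text{as }\lambda\uparrow\lambda_2,
\label{qbound}
\end{equation}
where $x_1=\max(R,d_0/2)$.

\emph{Step 3: $\lambda_2<\infty$.} Let $y_0=\lambda_2/2$. For $0<y<y_0$ we have $we^{yx}\in L^2$. On $x>0$ we have $|w|\le3a^{-2}|J*w|$, so $we^{yx}$ is also bounded. Consequently $ne^{yx}\in L^1\cap L^2$ for $0<y<2y_0$. Thus $-\tilde n/D$ continues $\tilde w$ meromorphically to $0<\operatorname{Re}\lambda<2y_0$. Moreover $D\to c$ at the ends of every vertical strip.

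Suppose there were no pole on the line $\operatorname{Re}\lambda=y_0$. The continuation would then be analytic in a strip around that line, with bounded $L^2$ norms on vertical lines. By (A2), $we^{yx}\in L^2$ for some $y>y_0$, contrary to the definition of $\lambda_2$. So there is a pole, and
\begin{equation}
D\text{ vanishes somewhere on }\operatorname{Re}\lambda=\lambda_2/2 .
\label{pole}
\end{equation}
A pole is not square integrable. By Plancherel's theorem and Fatou's lemma,
\[
\tilde q(2y)=\frac1{2\pi}\int|\tilde w(y+ik)|^2dk\to\infty\quad\text{as }y\uparrow y_0 .
\]
This contradicts (\ref{qbound}).

\emph{Step 4: $\lambda_2=\infty$.} Now (\ref{qbound}) forces $w=0$ for $x>x_1$. We rule this out by the argument of Titchmarsh's convolution theorem. Let $x_0$ be the right end of the support of $w$. By (\ref{weq}), $J*w$ also vanishes beyond $x_0$. Hence $F=e^{-\lambda x_0}\tilde w$ and $\tilde JF$ are analytic for $\operatorname{Re}\lambda>0$ and bounded for $\operatorname{Re}\lambda\ge1$.

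Factor $F$ in the half-plane $\operatorname{Re}\lambda>1$ as in (A3). There is no singular factor, because $F$ is analytic across the boundary. There is no factor $e^{-\tau\lambda}$ with $\tau>0$, by (A2) and the choice of $x_0$. The Blaschke factor of $F$ divides $\tilde JF$, because $\tilde J$ is entire.

So $\tilde J$ is a bounded function divided by an outer function, and it is bounded on the boundary line. By (A3) it is bounded in the half-plane. It is also even and bounded for $|\operatorname{Re}\lambda|\le1$, so it is a bounded entire function and hence constant. The Riemann-Lebesgue lemma gives $J=0$, a contradiction.
\end{proof}

\section{Localized structures at finite range}\label{S4}

\subsection{From minima of the limit energy to stable states}

We follow the strategy of Kohn and Sternberg \cite{KS}, in which local minimizers are obtained from those of a limit problem. The required estimates are given in full, since here the interfacial energy is of lower order than the limit energy.

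\begin{lemma}\label{L3}
Let $K$ be light-tailed. Let $\Omega\subset(0,\infty)^{N-1}$ be a compact set of gap vectors such that every minimizer of $e$ on $\Omega$ is an interior point. For all small $\epsilon$, Eq.~(\ref{scaled}) has a stable $N$-front state whose zeros have gaps in $\Omega$.
\end{lemma}

\begin{proof}
Let $T(\xi)=\tanh(a\xi/\sqrt2)$, and fix $L$ with $aT(L)>\theta$. Among transitions between $-a$ and $a$, the integral
\[
\mathcal G(B)=\int\big[\tfrac12B'^2+\tfrac14(B^2-a^2)^2\big]d\xi
\]
is minimized exactly by the translates of $\pm aT$. Call the minimum $\gamma$.

For a pattern $\chi$, let $O_R$ be the set of points at distance at least $R\epsilon$ from its jumps. Let $\mathcal A_\epsilon$ consist of all $A$ with $A'\in L^2$ and $|A|\le\alpha$ such that, for some $\chi$ with gaps in $\Omega$, one has $A-\chi\in L^2$ and $\chi A\ge\theta$ on $O_L$.

\emph{Step 1: lower bound.} Put $u=A-A_\chi$ and $Q=U(A)-U(A_\chi)+v_\chi u$. By (\ref{expand}),
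\begin{equation}
E_\epsilon(A)-e(\chi)=\int\Big[\frac{\epsilon^2}2A'^2+Q\Big]+\frac12\langle u,J*u\rangle .
\label{split}
\end{equation}
Let $R\ge L$. The part of $u$ outside $O_R$ has $L^1$ norm $O(R\epsilon)$. It therefore contributes at most $C_R\epsilon^2+C_R\epsilon\|u\|_{L^2(O_R)}$ to the last term. Treating $O_R$ as in Lemma~\ref{L1}(ii) and using Young's inequality, we obtain
\begin{align}
E_\epsilon(A)-e(\chi)\ge{}&\int_{O_R^c}\Big[\frac{\epsilon^2}2A'^2+Q\Big]-C_R\epsilon^2\nonumber\\
&+\int_{O_R}\Big[\frac{\epsilon^2}2A'^2+\frac{a^2}{192}u^2\Big].
\label{lb}
\end{align}

After a translation, a minimizing sequence in $\mathcal A_\epsilon$ has a subsequence whose jumps converge and which converges weakly in $H^1$ and locally uniformly. Write (\ref{split}) for the limiting pattern. The form $\frac{5a^2}{32}\|u\|_2^2+\frac12\langle u,J*u\rangle$ is nonnegative, and $Q\ge\frac{5a^2}{32}u^2$ outside a bounded set. So the energy is lower semicontinuous along the sequence. A minimizer $A_\epsilon$ therefore exists. Call its pattern $\chi_\epsilon$.

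\emph{Step 2: upper bound.} Consider patterns with gaps in $\Omega$ such that $v_\chi(p_i)\to0$ as $\epsilon\to0$. The jumps $j_i$ of $A_\chi$ then tend to $\pm2a$. The continuous function
\[
A_\chi(x)+\sum_i\frac{j_i}2\,(T-\operatorname{sgn})\Big(\frac{x-p_i}\epsilon\Big)
\]
belongs to $\mathcal A_\epsilon$ for small $\epsilon$. In the variable $\xi=(x-p_i)/\epsilon$, $Q$ tends to $\frac14(A^2-a^2)^2$, and $|Q|\le Cu^2$. By (\ref{split}), Lemma~\ref{L1}(i) and dominated convergence, the energy of this function is
\begin{equation}
e(\chi)+N\gamma\epsilon+o(\epsilon).
\label{ub}
\end{equation}

\emph{Step 3: the constraints are inactive.} By Lemma~\ref{L1}(iv), the bound (\ref{ub}) applies to a minimizer of $e$ on $\Omega$. Comparing with (\ref{lb}) for $R=L$ gives
\[
e(\chi_\epsilon)\le\min_\Omega e+C\epsilon,\qquad\epsilon^2\|A_\epsilon'\|_2^2+\|u\|_2^2\le C\epsilon .
\]

Take any sequence $\epsilon\to0$. Along a subsequence, the gaps of $\chi_\epsilon$ converge to an interior minimizer. Hence $v_{\chi_\epsilon}(p_i)\to0$, and (\ref{ub}) applies to $\chi_\epsilon$ itself. Along a further subsequence, $A_\epsilon(p_i+\epsilon\xi)$ converges locally uniformly, and weakly in $H^1_{\rm loc}$, to a transition $B_i$ between $-a$ and $a$.

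Divide (\ref{lb}) by $\epsilon$, let $\epsilon\to0$, and then let $R\to\infty$. We find $\sum_i\mathcal G(B_i)\le N\gamma$, so $B_i=\pm aT(\xi-\xi_i)$ for some $\xi_i$. The layers use up the whole of $N\gamma$, so we also find
\[
\lim_{R\to\infty}\limsup_{\epsilon\to0}\int_{O_R}\big(\epsilon u'^2+\epsilon^{-1}u^2\big)=0 .
\]
This integral controls $\sup_{O_R}u^2$.

Now move each jump to $p_i+\epsilon\xi_i$. The gaps remain in $\Omega$. For this new pattern, $A_\epsilon$ satisfies all the inequalities defining $\mathcal A_\epsilon$ with a uniform margin. An $H^1$ neighborhood of $A_\epsilon$ thus lies in $\mathcal A_\epsilon$. So $A_\epsilon$ is a local minimizer and solves the stationary equation. The equation upgrades the convergence to $B_i$ to $C^1_{\rm loc}$, so each layer contains exactly one zero. The sequence was arbitrary, so these conclusions hold for all small $\epsilon$.

\emph{Step 4: dynamics.} The function $\mathcal E(u)=E_\epsilon(A_\epsilon+u)-E_\epsilon(A_\epsilon)$ is a polynomial on $H^1$. Its Hessian at $0$ is a compact perturbation of $-\epsilon^2\partial_{xx}+c+J*$. This operator is invertible because $c>\|J\|_1$. By (A4), $-\frac{d}{dt}\mathcal E^\vartheta\ge C^{-1}\|\partial_tu\|_2$ while $u$ is small. Hence
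\[
\|u(t)\|_2\le\|u(0)\|_2+C\mathcal E(u(0))^\vartheta .
\]
Also $\frac{\epsilon^2}2\|u'\|_2^2\le\mathcal E(u)+C\|u\|_2^2$, and $\mathcal E$ does not increase. Small perturbations therefore remain small in $H^1$.
\end{proof}

\subsection{Limits of linearly stable states}

The converse statements rest on the following lemma, which does not use (\ref{cond}).

\begin{lemma}\label{L4}
Let $K$ be even and integrable. Let $\epsilon_j\to0$ and $g_j\to g$, with $a^2>0$. Let $A_j$ be bounded, linearly stable stationary solutions. Along a subsequence, $A_j\to A$ weakly-$*$, with $\|A\|_\infty^2\le a^2+\|J\|_1$. The function $v=J*A$ is continuous, and the following hold.

(i) $v=0$ at every limit of zeros of $A_j$.

(ii) On an open interval where the $A_j$ are eventually positive, $A(x)$ is the root of $U'(A)+v(x)=0$ in $[a/\sqrt3,\infty)$. The symmetric statement holds for negative $A_j$.

(iii) Almost everywhere, $A(x)$ is at least the smallest root of this cubic.
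\end{lemma}

\begin{proof}
Evaluating the equation where $|A_j|$ approaches its supremum gives the bound. The functions $g_jK*A_j$ are then equicontinuous, and they converge locally uniformly to $v$.

Let $x_j\to x$. Any limit $B$ of $A_j(x_j+\epsilon_j\xi)$ is a bounded solution of $B''=U'(B)+v(x)$. On test functions supported in an interval of length $O(\epsilon_j)$, the convolution has norm $o(1)$. Hence $-\partial_{\xi\xi}+U''(B)\ge0$.

Periodic and homoclinic orbits violate this inequality by Sturm's theorem, since $B'$ solves the linearized equation and changes sign. A heteroclinic orbit requires two wells of equal depth, that is, $v(x)=0$. Thus either $B$ is a constant root with $|B|\ge a/\sqrt3$, or $v(x)=0$ and $B$ is a translate of $\pm aT$.

If $B(0)=0$, the second alternative holds, which proves (i). If $B\ge0$ everywhere, the first holds, which proves (ii). In both cases $B$ is at least the smallest root, and (iii) follows from Fatou's lemma.
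\end{proof}

\subsection{The pinning criterion}

\begin{theorem}\label{T1}
Let $K$ be even and light-tailed, and assume (\ref{cond}).

(a) Suppose $f(d_1)>0$ for some $d_1>0$. Then there is $d_2>d_1$ such that, for all large $\sigma$, Eq.~(\ref{gle}) has a stable two-front LS with width in $[d_1\sigma,d_2\sigma]$.

(b) The hypothesis of (a) holds whenever $sM_0<0$. It also holds for all small $|s|$ with $s\int_{d_1}^\infty K<0$.

(c) If $sM_0<0$, there are infinitely many $N$ such that Eq.~(\ref{gle}) has a stable $N$-front state for all $\sigma>\sigma_0(N)$.

(d) Conversely, suppose $f<0$ on $[d_1,d_2]\subset(0,\infty)$. Then for large $\sigma$ no two-front LS with width in $[d_1\sigma,d_2\sigma]$ is linearly stable.
\end{theorem}

\begin{proof}
Let $e_N$ be the infimum of $e$ over patterns with $N$ jumps, with $e_0=0$. It is finite by Lemma~\ref{L1}(i). Note that $e$ is invariant under translation, reflection and $\chi\to-\chi$.

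(a) Lemma~\ref{L1}(iii) gives $e(d)\to2e_1$ as $d\to\infty$. Lemma~\ref{L2}, applied to a single jump, gives $e(d)<2e_1$ for some $d>d_1$. Moreover $e'(d_1)<0$. The minimizers of $e$ on $[d_1,\infty)$ therefore form a nonempty compact subset of $(d_1,\infty)$. Apply Lemma~\ref{L3} with $\Omega=[d_1,d_2]$ and $d_2$ large.

(b) This follows from (\ref{force}), since $sM_0<0$ means $m>0$.

(c) We use strict subadditivity, as in the concentration-compactness method \cite{Lions}. Placing two patterns far apart gives $e_{j+k}\le e_j+e_k$. Since $e(0^+)=0$ and $f(0^+)>0$, we have $e_2<0$. Hence $e_N<e_{N-2}$.

No gap can tend to zero along a minimizing sequence for $e_N$, because deleting that gap would give $e_N\ge e_{N-2}$. If a gap tends to infinity, then $e_N=e_j+e_{N-j}$ for some $0<j<N$.

Call $N$ \emph{bound} if all minimizing sequences have bounded gaps. For such $N$ the minimizers form a nonempty compact set, and Lemma~\ref{L3} applies with $\Omega$ a large box. The number $1$ is bound. By induction, every $e_N$ is a sum of terms $e_k$ with bound indices that add up to $N$.

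Suppose only finitely many numbers were bound, and choose among them a $k$ minimizing $e_k/k$. Then $e_{2k}\ge2e_k$. This contradicts Lemma~\ref{L2} applied to a minimizer for $e_k$.

(d) Otherwise there are such states with $\epsilon_j\to0$ and scaled widths tending to some $d\in[d_1,d_2]$. Their limit in Lemma~\ref{L4} satisfies $\|A\|_\infty^2\le\frac{21}{16}a^2<\alpha^2$. By part (ii) of that lemma it is, up to sign and translation, the two-front profile of width $d$. Part (i) gives $f(d)=0$, a contradiction.
\end{proof}

Apart from the borderline case in which $f\le0$ and $f$ touches zero, (a) and (d) decide whether two fronts can be pinned at a distance of order $\sigma$. For $sM_0<0$ the energy is unbounded below, since $e_2<0$. The states of Theorem~\ref{T1} thus lie outside the nonnegative-energy setting of \cite{ChenSere}.

\section{The Gaussian kernel}\label{S5}

For $K\ge0$ with $M_0=1$ and $s<0$, condition (\ref{cond}) reads $g\le5/11$. The Gaussian kernel therefore has stable LSs at long range for every $0<-s\le5\mu/11$.

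Perturbations of the HSS with wavenumber $k$ decay at the rate
\begin{equation}
2+\epsilon^2k^2-g\,[1-\hat K(k)].
\label{rate}
\end{equation}
For the Gaussian this is positive whenever $0<g<2$. As $\sigma\to\infty$, the BD line tends to $g=0$ and the MI line tends to $g=2$ \cite{PartII}. The eigenvalue criterion thus predicts pinning on all of $0<g<2$. The next theorem shows that this fails on a strip of fixed width.

\begin{theorem}\label{T2}
Let $K\ge0$ be even and light-tailed, with $M_0=1$. There are $\delta,\epsilon_0>0$ with the following property. If $\epsilon<\epsilon_0$ and $g\ge2-\delta$, no bounded stationary solution that changes sign and tends to a HSS as $x\to+\infty$ is linearly stable.
\end{theorem}

\begin{proof}
Otherwise there are such solutions $A_j$ with $\epsilon_j\to0$ and $\liminf g_j\ge2$. Translating test functions to $+\infty$ shows that (\ref{rate}) is nonnegative for all $k$. Taking $k=\epsilon_j^{-1/2}$ gives $g_j\to2$. We may assume that $A_j(0)=0$ and that $A_j>0$ for $x>0$.

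Apply Lemma~\ref{L4}, now with $a^2=3$. The limit $w=A-1$ is nonnegative for $x>0$. Since $v(0)=0$, we have $w(0^+)=\sqrt3-1>0$. The cubic equation becomes
\[
2K*w=-w^2(3+w)\le0\qquad(x>0).
\]
Let $w_+=w\,1_{\{x>0\}}$ and $\bar K(x)=\int_x^\infty K$. Since $w$ is bounded, $K*w_+\le C\bar K$ for $x>0$. The same bound holds for $x\le0$, where $\bar K\ge1/2$.

Multiply by $e^{\lambda x}$ and integrate. All terms are nonnegative, so
\[
\tilde K(\lambda)\,\tilde w_+(\lambda)\le C\tilde K(\lambda)/\lambda\qquad(\lambda>0).
\]
Hence $\tilde w_+\le C/\lambda$. But $w_+$ is positive on an interval to the right of $0$, so $\tilde w_+$ grows exponentially with $\lambda$. This is a contradiction.
\end{proof}

For $2-\delta\le g<2$ and long range, the HSS is stable and its leading spatial eigenvalues are complex. Yet there is no stable front and no stable LS. The proof shows why: the field produced by a front overshoots, and near the MI the overshoot pushes the medium past the fold of the cubic.

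\section{The mod-exponential kernel}\label{S6}

The mod-exponential kernel is not light-tailed, and for it the conclusion of Theorem~\ref{T1} is false. This holds for every \emph{completely monotone} kernel, that is, every $K(x)=\int_0^\infty e^{-t|x|}d\nu(t)$ with $\nu\ge0$.

\begin{theorem}\label{T3}
Let $K\ne0$ be integrable and completely monotone. Let $s<0$, and assume (\ref{cond}). For every $R>0$ and all large $\sigma$, no linearly stable LS has all its zeros in an interval of length $R\sigma$.
\end{theorem}

\begin{proof}
Otherwise take a sequence of such states, positive outside $[-R,0]$ and vanishing at $0$. Let $A$ and $v$ be the limits given by Lemma~\ref{L4}. Then $|A|\le\alpha$ and $v(0)=0$. With $\chi=\operatorname{sgn}x$, the function $\phi=A-H_\chi(v)$ is nonnegative, and it is positive for $x<-R$.

By uniqueness $A_\chi$ is odd, so $v_\chi(0)=0$. The difference $z=v-v_\chi$ satisfies $z=J*(\phi-\beta z)$, where $\beta(x)$ is a difference quotient of $-H_\pm$. Thus $0\le\beta\le\beta_0=3/a^2$. Adding $\beta_0J*z$ to both sides and inverting, we get
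\begin{equation}
z=G*[\phi+(\beta_0-\beta)z],\qquad\hat G=\frac{\hat J}{1+\beta_0\hat J}.
\label{zeq}
\end{equation}

The transform $\hat J(k)=g\int2t\,(t^2+k^2)^{-1}d\nu(t)$ is a Stieltjes function of $k^2$. By (A5), so is $\hat G$. It is finite at $k=0$ and vanishes at infinity. Hence $G$ is a positive mixture of exponentials, so $G>0$, and
\[
\beta_0\int G=\frac{\beta_0m}{1+\beta_0m}<1 .
\]
The Neumann series for (\ref{zeq}) therefore converges and has nonnegative terms. It gives $z\ge G*\phi>0$, which contradicts $z(0)=0$.
\end{proof}

The kernels $K\propto e^{-|x|^p}$ are completely monotone for $0<p\le1$ and light-tailed for $p>1$. Normalize them by $M_0=1$ and take $0<-s\le5\mu/11$. By Theorems~\ref{T1} and \ref{T3}, stable LSs of size $O(\sigma)$ exist at long range if and only if $p>1$. The mod-exponential kernel sits exactly at the threshold.

\section{The Mexican-hat kernel}\label{S7}

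Let $\varphi$ be the standard normal density. The kernel $K=2(1-bx^2)\varphi$, with $b>0$, is light-tailed. It has $M_0=2(1-b)$ and
\[
\bar K(d)=\int_d^\infty K=2(1-b)\int_d^\infty\varphi-2b\,d\,\varphi(d).
\]
Under (\ref{cond}), Theorem~\ref{T1} gives stable LSs for $s<0$ if $b<1$, and for $s>0$ if $b>1$. Since $\bar K<0$ at large $d$, it also gives them for every $b$ when $s>0$ is small.

For $b=1/2$ we have $\|K\|_1=1-4\bar K(\sqrt2)<1.52$, so (\ref{cond}) holds for $0<g\le1/4$. Reference \cite{PartII} determines numerically a line, called LO, at which LSs appear for $s<0$. Our result shows that LSs are present at every fixed $g\in(0,1/4]$ once the range is long enough. The strength needed for pinning thus tends to zero as $\sigma\to\infty$.

These LSs do not require closeness to the crossover. For $b=1/2$,
\[
D(\lambda)=2-g+g(1-\lambda^2)e^{\lambda^2/2}
\]
has a single positive zero $\lambda_1$, which is simple. Let $0<g\le1/25$. Since $4e^{5/2}<49\le(2-g)/g$, the number $r=\lambda_1^2-1$ exceeds $4$. For $\lambda=y+ik$ with $|y|\le\lambda_1$ and $k\ne0$,
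\begin{align*}
|1-\lambda^2|^2&=(y^2-1)^2+2(y^2+1)k^2+k^4\\
&\le r^2+2(r+2)k^2+k^4<r^2e^{k^2}.
\end{align*}
Hence $|g(1-\lambda^2)e^{\lambda^2/2}|<g\,r\,e^{\lambda_1^2/2}=2-g$. The only zeros of $D$ with $|\operatorname{Re}\lambda|\le\lambda_1$ are therefore $\pm\lambda_1$.

At finite range the scaled spatial eigenvalues are the zeros of $D-\epsilon^2\lambda^2$. In a vertical strip this function has positive real part for large $|k|$, uniformly for small $\epsilon$. By Hurwitz's theorem, the leading eigenvalues form a real doublet at long range for every $0<g\le1/25$.

In this real regime, stable $N$-front states exist for \emph{every} $N$ once $\sigma>\sigma_0(N)$. To see this, place two arbitrary patterns face to face, with tails $w^{(1)}$ and $w^{(2)}$. Step 1 of Lemma~\ref{L2}, without the correction $\zeta$, bounds their interaction energy by a function whose transform is
\[
-\tilde n^{(1)}\tilde n^{(2)}/D+\tfrac32\,\tilde q^{(1)}\tilde q^{(2)} .
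\]
The derivation of (\ref{pole}) applies to each tail. Both abscissas of convergence are therefore at least $2\lambda_1$. The transform then tends to $-\infty$ as $\lambda\uparrow\lambda_1$, and Step 2 shows that the two patterns bind strictly. If all numbers below $N$ are bound, it follows that $e_N<e_j+e_{N-j}$ for $0<j<N$. By induction every $N$ is bound.

Finally, the width at weak coupling is explicit. For $0<b<1$, the function $\bar K$ has one positive zero $d_b$. This zero is simple, and $\bar K$ passes through it from positive to negative values. By (\ref{force}), for small $g>0$ and a suitable $C$,
\[
f(d_b-Cg)>0>f(d_b+Cg).
\]
Lemma~\ref{L3} then gives a stable LS of width $[d_b+O(g)]\sigma$. For $b=1/2$ the equation for the zero is $\int_d^\infty\varphi=d\,\varphi(d)$, so $d_b\approx0.752$.

At $\sigma=3$ this formula gives $2.26$, while Ref.~\cite{PartII} reports a width of about $2.3$ for $s=-1$ and $\mu=3$. Those parameters lie outside the range of our proof. The agreement nevertheless suggests that the structure observed there is held by the sign change of $\bar K$.

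\section{Conclusions}\label{S8}

At long range, the existence of stable LSs in the nonlocal GLE is governed by the force between fronts. For kernels decaying faster than exponentially, that force cannot be repulsive at all large distances (Lemma~\ref{L2}). Any repulsion at a shorter distance therefore pins the fronts. This turns the predictions made in \cite{PartII} for particular kernels into an existence and stability theorem for a whole class, at finite strength and without conditions on the spectrum. It also corrects both edges of the predicted region: pinning persists far into the region of real eigenvalues for the Mexican hat, and it stops before the MI for the Gaussian.

Several questions remain open. The thresholds on $\sigma$ and the constant $\delta$ come from compactness arguments and are not explicit. For the Gaussian kernel we have not located the end of pinning within $5/11<g<2-\delta$. Theorem~\ref{T3} does not cover structures much wider than $\sigma$.

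\appendix
\section{Classical results}

(A1) \emph{Landau's theorem} \cite[Ch.~II]{Widder}. If $I\ge0$ and $\int_{d_0}^\infty I(x)e^{\lambda x}dx$ has a finite abscissa of convergence, then that real point is a singularity of the transform.

(A2) \emph{Paley-Wiener theorems} \cite{PW}. A function analytic in a vertical strip, with bounded $L^2$ norms on vertical lines, is the transform of a function $w$ with $we^{yx}\in L^2$ for every abscissa $y$ in the strip. If the strip is a right half-plane, $w$ vanishes for $x>0$.

(A3) \emph{Factorization} \cite[Chs.~2 and 11]{Duren}. A nonzero bounded analytic function in a right half-plane is the product of a Blaschke product, a singular inner function, a factor $e^{-\tau\lambda}$ with $\tau\ge0$, and an outer function. The singular factor is absent if the function is analytic across the boundary line. A bounded analytic function divided by an outer function is bounded if its boundary values are (Smirnov's theorem).

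(A4) \emph{\L ojasiewicz-Simon inequality} \cite{Chill}. Let $\mathcal E$ be analytic on $H^1$, with $\mathcal E(0)=0$ and $\mathcal E'(0)=0$. Suppose that $\mathcal E''(0):H^1\to H^{-1}$ is Fredholm. Then $|\mathcal E(u)|^{1-\vartheta}\le C\|\mathcal E'(u)\|_{H^{-1}}$ near $0$, for some $\vartheta\in(0,1/2]$.

(A5) \emph{Stieltjes functions} \cite[Thm.~7.3]{SSV}. These are the functions $S(z)=c_0+\int_{[0,\infty)}(z+t)^{-1}d\rho(t)$ with $c_0\ge0$ and $\rho\ge0$. A nonzero $S$ is Stieltjes if and only if $1/S$ is a complete Bernstein function. The latter class is closed under adding positive constants. Hence $S/(1+\beta_0S)$ is Stieltjes whenever $S$ is and $\beta_0>0$.

\end{document}
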